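\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The sharp Weyl constant in universal inequalities for Laplace and Schr\"odinger operators on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
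We strengthen the inequality of El Soufi, Harrell and Ilias for the eigenvalues of a Schr\"odinger operator $-\Delta+q$ on a compact $n$-dimensional submanifold of a Euclidean space, with or without boundary. If $\delta_1$ is the mean of $|h|^2/4-q$ in the ground state, $h$ being the mean curvature vector, we prove that
$$\lambda_{k+1}+\delta_1\le\Big(\frac4{n^2}\Big(\frac{n!}2\Big)^{2/n}+\varepsilon_k\Big)k^{2/n}(\lambda_1+\delta_1),$$
where $\varepsilon_k\to0$ is a sequence that depends only on $n$. The constant is optimal, and the estimate is uniform in the submanifold, its codimension and the potential.

It follows that the best constant in Reilly's inequality for the $k$-th eigenvalue is asymptotically that of the round sphere, for both the $L^\infty$ and the $L^2$ norm of $h$. We also treat submanifolds of spheres and projective spaces.
}
\end{abstract}

\section{Introduction}

Payne, P\'olya and Weinberger \cite{PPW} discovered that each Dirichlet eigenvalue of a Euclidean domain is controlled by the preceding ones, whatever the domain. Their inequality was sharpened by Yang \cite{Y}, explained through trace identities by Harrell and Stubbe \cite{HS1}, and carried over to hypersurfaces by Harrell \cite{H}. In arbitrary codimension, El Soufi, Harrell and Ilias \cite[Theorem~2.1]{EHI} proved the following (see also Chen and Cheng \cite{CC} for $q=0$). Let $M^n$ be a closed manifold or a bounded domain, isometrically immersed in $\R^m$ with mean curvature vector $h$, and let $q$ be bounded. Then the eigenvalues $\lambda_i$ and orthonormal eigenfunctions $u_i$ of $-\Delta+q$ satisfy, for all $k\ge1$,
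\begin{equation}\label{yang}
n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\delta_i),
\end{equation}
where $\delta_i:=\int_M(\frac14|h|^2-q)u_i^2$. For the Laplacian of a closed submanifold they deduced an extension $\lambda_k\le C_R(n,k)\|h\|_\infty^2$ of Reilly's inequality \cite{R}. They asked for the best constant $C_R(n,k)$ and conjectured that it grows like $k^{2/n}$.

The order of growth is known. With $\delta:=\sup(\frac14|h|^2-q)$, the recursion formula of Cheng and Yang \cite{CY} turns \eqref{yang} into
\begin{equation}\label{cy}
\lambda_{k+1}+\delta\le C_0\,k^{2/n}(\lambda_1+\delta),\qquad C_0\le1+\frac4n;
\end{equation}
see \cite{CC}, and \cite{HH,HS2} for related bounds through Riesz means. For Euclidean domains, $C_0=1$ is reached in \cite{CY} when $n,k\ge41$. Kokarev \cite{Ko} bounded $\lambda_{k+1}$ by $C(n,m)\,k$ times the mean of $|h|^2$, and asked whether $C(n)\,k^{2/n}$ would do.

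The purpose of this article is to find the optimal constant in \eqref{cy} as $k\to\infty$, and at the same time to replace $\delta$ by $\delta_1$. The constant is
$$\gamma_n:=\frac4{n^2}\Big(\frac{n!}2\Big)^{2/n}.$$
Thus $\gamma_1=\gamma_2=1$, $\gamma_n<1$ for $n\ge3$, and $\gamma_n\to4/e^2=0.54\ldots$ It cannot be obtained from the numerical inequalities \eqref{yang} (Remark~\ref{rk1}). The result solves the problem of \cite{EHI} to leading order in $k$ and answers Kokarev's question. We do not determine $C_R(n,k)$ for each fixed $k$, where the sphere is not always extremal (Remark~\ref{rk2}).

For a single manifold, Weyl's law reduces such a bound to a lower bound on the volume. The difficulty is that Weyl's law is not uniform: the mean curvature controls neither the topology nor the number of sheets, and many sheets joined by thin necks may vibrate as one. We therefore pass to a weak limit of submanifolds. We show that the eigenvalues see at least the volume of the limit counted \emph{without multiplicity}, and we bound that volume from below by optimal transport.

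Throughout, $M$ is a compact connected smooth Riemannian manifold of dimension $n\ge1$ and volume $V$, with Dirichlet conditions on $\partial M$ if there is a boundary. The proofs apply without change to relatively compact domains with irregular boundary. The potential $q$ is real and bounded, the eigenvalues of $H=-\Delta+q$ are $\lambda_1<\lambda_2\le\cdots$, and $u_1>0$. Immersions are smooth, and $h$ is the trace of the second fundamental form. We put $L=-\Delta+\frac14|h|^2$ and write $H[\cdot]$, $L[\cdot]$ for the quadratic forms, so that
$$\lambda_i+\delta_i=L[u_i]>0.$$
Finally, $\omega_n$ is the volume of the unit ball of $\R^n$ and $w_n=\omega_n/(2\pi)^n$ is Weyl's constant. Note that $w_n|\Sp^n|=2/n!$.

\section{Submanifolds of $\R^m$}

\begin{theorem}\label{main}
For each $n$ there is a sequence $\varepsilon_k\to0$ with the following property. For every $m$, every isometric immersion $X:M^n\to\R^m$ and every bounded potential $q$, one has, for all $z\in\R$, $t\ge0$ and $k\ge1$,
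\begin{enumerate}
\item[(I)] $\displaystyle(1+t)^{n/2}\sum_i\big(z-\lambda_i-t(\lambda_i+\delta_i)\big)_+^2\le\sum_i(z-\lambda_i)_+^2$,
\item[(II)] $\displaystyle\lambda_{k+1}+\delta_1\le C_n\,k^{2/n}(\lambda_1+\delta_1)$, where $C_n=\big(1+\frac4n\big)\big(1+\frac n4\big)^{4/n}$,
\item[(III)] $\displaystyle\lambda_{k+1}+\delta_1\le(\gamma_n+\varepsilon_k)\,k^{2/n}(\lambda_1+\delta_1)$.
\end{enumerate}
In {\rm(III)}, $\gamma_n$ cannot be replaced by a smaller number, even for the Laplacian of the round sphere.
\end{theorem}

The derivative of (I) at $t=0$, with $z=\lambda_{k+1}$, is \eqref{yang}. Parts (I) and (II) come from applying \eqref{yang} to a whole family of potentials, by the monotonicity argument of Stubbe \cite{St}. The main assertion is (III).

\begin{corollary}\label{reilly}
If $M$ is closed and $q=0$, then for all $k\ge1$
$$\lambda_{k+1}\le\frac14\min\{C_n,\gamma_n+\varepsilon_k\}\,k^{2/n}\,\frac1V\int_M|h|^2.$$
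The best constant $C_R(n,k)$ such that $\lambda_k\le C_R(n,k)\|h\|_\infty^2$ for all closed $n$-dimensional submanifolds satisfies
$$\lim_{k\to\infty}\frac{C_R(n,k)}{k^{2/n}}=\frac1{n^2}\Big(\frac{n!}2\Big)^{2/n}.$$
The limit is the same if $\|h\|_\infty^2$ is replaced by $\frac1V\int_M|h|^2$.
\end{corollary}

\begin{corollary}\label{fk}
For $0\le g\le\frac14$, the first eigenvalue of $-\Delta+g|h|^2$ is at least $g\,n^2(|\Sp^n|/V)^{2/n}$, with equality for round spheres.
\end{corollary}

For closed plane curves, Corollary~\ref{fk} is due to Exner, Harrell and Loss \cite{EHL}. Testing it on constants gives a sharp inequality between $\int_M|h|^2$ and $V$, for which see Case and Mengesha \cite{CM} and, in low codimension, Han and Xu \cite{HX}.

\begin{proofof}{Theorem~\ref{main} {\rm(I)}, {\rm(II)} and of optimality}
We prove (I) in a local form that will be needed later.

\begin{lemma}\label{mono}
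Let $U\subset M$ be open, let $\lambda_i(U)$ be the Dirichlet eigenvalues of $H$ on $U$, and let $\psi_i\in H^1_0(U)$ be orthonormal in $L^2$. For $z\in\R$ and $t\ge0$,
$$(1+t)^{n/2}\sum_i\big(z-H[\psi_i]-tL[\psi_i]\big)_+^2\le\sum_i\big(z-\lambda_i(U)\big)_+^2.$$
\end{lemma}

To see this, replace $\lambda_{k+1}$ by $z$ in \eqref{yang}. The left side minus the right side is convex in $z$ and nonpositive at $\lambda_k$ and $\lambda_{k+1}$, hence between them. Apply this on each component of $U$ to the Schr\"odinger operator $(H+tL)/(1+t)$. If $E_i(t)$, $v_i(t)$ are the eigenvalues and eigenfunctions of $H+tL$ on $U$, we get, for every $z$,
$$n\sum_i(z-E_i)_+^2\le4(1+t)\sum_i(z-E_i)_+L[v_i].$$
By Rellich's theorem, $E_i$ and $v_i$ can be chosen analytic in $t$, and $E_i'=L[v_i]\ge0$. Thus $R(t)=\sum_i(z-E_i(t))_+^2$ is a finite sum with $nR\le-2(1+t)R'$, whence $(1+t)^{n/2}R(t)\le R(0)$. Expanding each $\psi_i$ in the basis $(v_l(t))$ and using the inequalities of Jensen and Bessel gives $\sum_i(z-H[\psi_i]-tL[\psi_i])_+^2\le R(t)$. This proves the lemma.

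Assertion (I) is the case $U=M$, $\psi_i=u_i$. For (II), put $y=(\lambda_{k+1}+\delta_1)/(\lambda_1+\delta_1)$. We may assume $y\ge1+\frac4n$. Taking $z=\lambda_{k+1}$ and keeping only the first term on the left of (I), we find $(1+t)^{n/2}(y-1-t)_+^2\le ky^2$. The choice $1+t=ny/(n+4)$ gives (II).

For the Laplacian of $\Sp^n$ we have $\lambda_1=0$ and $\delta_1=n^2/4$, and Weyl's law reads $\lambda_k\sim(n!\,k/2)^{2/n}=\gamma_nk^{2/n}\delta_1$. So $\gamma_n$ cannot be lowered.
\end{proofof}

Assertion (III) is proved in Section~\ref{seq}.

\begin{proofof}{Corollaries~\ref{reilly} and \ref{fk}}
In the first corollary $\lambda_1=0$ and $\delta_1=\frac1{4V}\int_M|h|^2$, and the sphere supplies the lower bound for the limit. In the second it suffices to treat $g=\frac14$, because $-\Delta+g|h|^2\ge4gL$. Then $\delta_1=0$. Divide (III) by $k^{2/n}$ and use $\lambda_k\sim(k/(w_nV))^{2/n}$.
\end{proofof}

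\begin{remark}\label{rk1}\rm
Take $\delta_i=0$ and define an increasing sequence by
$$\sum_{k\ge0}\lambda_{k+1}x^k=(1+x)^{2/n}(1-x)^{-1-2/n}.$$
Then $(k+1)\lambda_{k+2}=(1+\frac4n)\lambda_{k+1}+k\lambda_k$, and by induction
$$\sum_{i=1}^k(z-\lambda_i)\Big(z-\big(1+\tfrac4n\big)\lambda_i\Big)=k(z-\lambda_k)(z-\lambda_{k+1}).$$
So \eqref{yang} holds with equality for all $k$. However, $\lambda_{k+1}/(k^{2/n}\lambda_1)$ tends to $2^{2/n}/\Gamma(1+\frac2n)>1\ge\gamma_n$. Thus (III) excludes spectra that \eqref{yang} permits. For surfaces the sequence is $\lambda_k=2k-1$, and (III) gains a factor $2$.
\end{remark}

\begin{remark}\label{rk2}\rm
Two natural strengthenings of our results are false.

First, $\varepsilon_k$ cannot be omitted. On $\Sp^n$, for $k=\frac{n+2\ell}n\binom{n+\ell-1}\ell$, one has $\lambda_{k+1}+\delta_1=(\ell+\frac n2)^2+\ell+n$, whereas $\gamma_nk^{2/n}\delta_1\le(\ell+\frac n2)^2$.

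Second, $C_R(n,k)$ is not always $\lambda_k(\Sp^n)/n^2$. For $n\ge2$, the product $\Sp^{n-1}(\sqrt{2n})\times\Sp^1(1)$ has $\lambda_{n+2}=1$ and $|h|^2=(n^2+1)/(2n)$, so
$$C_R(n,n+2)\ge\frac{2n}{n^2+1}>\frac1n=\frac{\lambda_{n+2}(\Sp^n)}{n^2}.$$

We do not know whether the sphere is extremal for the first eigenvalue after each of its gaps. Our proof of (III) uses compactness and gives no rate for $\varepsilon_k$.
\end{remark}

\section{Measures with generalized mean curvature}\label{meas}

This section concerns the objects that will arise as limits of submanifolds. Let $d>n$ and let $\mu$ be a compactly supported probability measure on $\R^d$. Let $A\in L^1(\mu)$ be a field of nonnegative symmetric matrices of rank at least $n$, and let $\beta\in L^1(\mu)$ be a vector field. We assume that
\begin{gather}
\int(A\nabla\chi+\chi\beta)\,d\mu=0\quad\text{for all }\chi\in C^\infty(\R^d),\label{var}\\
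\lim_{c\to0}\ \sup_{0<r\le1}\ \mu\{x:\mu(B_r(x))<cr^n\}=0.\label{dens}
\end{gather}
For a closed submanifold, $A$ is the tangential projection and $\beta=h$. By \eqref{var}, the operator $\D f=\tr(AD^2f)+\beta\cdot\nabla f$ satisfies $\int\chi\D f\,d\mu=-\int A\nabla f\cdot\nabla\chi\,d\mu$. In particular it is symmetric, and $\int\D f\,d\mu=0$.

\begin{theorem}\label{size}
Under these assumptions:
\begin{enumerate}
\item[(I)] $\mu=\theta\,\Hn|_S$, where $0<\theta<\infty$ and $S$ is a bounded Borel subset of a countable union of $n$-dimensional $C^2$ submanifolds. Almost everywhere, the range of $A$ is the tangent space $T$ of $S$.
\item[(II)] Write $\det_TA$ for the determinant of $A|_T$. If $F:S\to(0,\infty)$ is a Borel function with $\int_SF^n(\det_TA)^{-1}d\Hn\le|\Sp^n|$, then
$$n^2\int F\,d\mu\le\int\frac{|\beta|^2}F\,d\mu.$$
\end{enumerate}
\end{theorem}

When $A$ is a projection and $F$ is constant, (II) reads $\int|\beta|^2d\mu\ge n^2(|\Sp^n|/\Hn(S))^{2/n}$, whatever the multiplicity $\theta$.

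For integral varifolds, $C^2$ rectifiability is Menne's theorem \cite{Me}. Testing a positive matrix field against a Brenier map is an idea of Serre \cite{Se}. The proof of (II) follows the normal bundle method of Brendle \cite{B} and Brendle and Eichmair \cite{BE}. Arguments of this kind have recently been developed for Sobolev inequalities on smooth submanifolds \cite{HX,XZ} (see also \cite{CM}) and for varifolds \cite{Ga,Sa,Ts}, and we claim no priority for the transport computation in the smooth case. Here we must allow real multiplicities without a lower bound, a general $A$, and a tangential part of $\beta$.

We use the following known results.
\begin{itemize}
\item[(a)] (Brenier, McCann; see \cite[Theorems~2.12 and 4.8]{V}.) Given two compactly supported measures of equal mass, the first with density $f$, the gradient of some convex Lipschitz function $\Phi$ on $\R^d$ pushes the first to the second. This gradient can be taken with values in the convex hull of the support of the second. If the second has density $f_1$, then $f=f_1(\nabla\Phi)\det D^2_{ac}\Phi$ a.e.\ on $\{f>0\}$, where $D^2_{ac}\Phi$ is the absolutely continuous part of the Hessian.
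\item[(b)] If $\Phi$ is convex on $\R^d$, the set $\{x:\dim\partial\Phi(x)\ge d-n\}$ is covered by countably many $n$-dimensional Lipschitz graphs (Zaj\'\i\v cek \cite{Z}). Up to an $\Hn$-null set it is covered by countably many $n$-dimensional $C^2$ submanifolds (Alberti \cite{Al}).
\item[(c)] (Alexandrov's theorem and its Lusin-type consequence; see \cite{Al,EG}.) A locally semiconvex function has a second order Taylor expansion a.e., and coincides with a $C^2$ function off a set of arbitrarily small measure.
\end{itemize}
Below, $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$ is a standard mollifier supported in $B_\varepsilon$.

\begin{proofof}{Theorem~\ref{size} {\rm(I)}}
By (a), there is a convex $1$-Lipschitz function $\Phi_\varepsilon$ with $\Phi_\varepsilon(0)=0$ whose gradient pushes the density $\mu(B_{2\varepsilon}(x))/|B_{2\varepsilon}|$ to the uniform probability on $B_1$. Put $G_\varepsilon=D^2(\Phi_\varepsilon*\varphi_\varepsilon)$. Then
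\begin{equation}\label{three}
0\le G_\varepsilon\le\frac C\varepsilon,\quad\det G_\varepsilon(x)\ge\frac{\mu(B_\varepsilon(x))}{(2\varepsilon)^d},\quad\int\tr(AG_\varepsilon)\,d\mu\le\int|\beta|\,d\mu.
\end{equation}
The second inequality follows from (a) and the concavity of $\det^{1/d}$, and the third from $\int\D(\Phi_\varepsilon*\varphi_\varepsilon)\,d\mu=0$.

Fix a sequence $\varepsilon\to0$ along which $\Phi_\varepsilon$ converges locally uniformly to a convex function $\Phi$. By \eqref{dens} and \eqref{three}, the measure of the set where
$$\tr\big(A(x)G_\varepsilon(x)\big)\le K\quad\text{and}\quad\mu(B_\varepsilon(x))\ge\varepsilon^n/K$$
tends to $1$ as $K\to\infty$, uniformly in $\varepsilon$. So for $\mu$-a.e.\ $x$ these two inequalities hold, for some $K$, along a subsequence depending on $x$. Since $A(x)$ has rank at least $n$, the $n$ smallest eigenvalues of $G_\varepsilon(x)$ are bounded along this subsequence. The first two inequalities in \eqref{three} now show that
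\begin{equation}\label{upper}
\liminf_{r\to0}r^{-n}\mu(B_r(x))<\infty,
\end{equation}
and that the $d-n$ largest eigenvalues of $\varepsilon G_\varepsilon(x)$ stay away from $0$.

Suppose that $v\in\R^d$ and that $v\cdot\xi$ takes a constant value $a$ for $\xi\in\partial\Phi(x)$. Since limits of subgradients are subgradients,
$$\varepsilon G_\varepsilon(x)v=\int\big(v\cdot\nabla\Phi_\varepsilon(x-\varepsilon z)-a\big)\nabla\varphi(z)\,dz\longrightarrow0.$$
Such vectors $v$ therefore form a space of dimension at most $n$, that is, $\dim\partial\Phi(x)\ge d-n$. By (b), $\mu$ is carried by countably many Lipschitz graphs. On each of them \eqref{upper} gives $\mu\ll\Hn$ (see \cite[Theorem~2.12]{Ma}). The second half of (b) yields the representation of $\mu$.

Let $\Sigma$ be one of the $C^2$ submanifolds and let $\nu$ be a finite, possibly vector-valued, measure. The Lebesgue--Besicovitch theorem gives, for a.e.\ $x\in S\cap\Sigma$,
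\begin{equation}\label{blow}
\Big|\nu-\theta(x)\frac{d\nu}{d\mu}(x)\,\Hn|_\Sigma\Big|(B_r(x))=o(r^n).
\end{equation}
We call $x$ \emph{typical} if this holds for $\mu$, $A\mu$, $\beta\mu$ and the finitely many other measures under discussion. At such a point, test \eqref{var} with $r^{1-n}\chi((\cdot-x)/r)$, where $\chi$ has compact support, and let $r\to0$. We get $A(x)\int_T\nabla\chi=0$, with $T=T_x\Sigma$. The integral can be any vector of $T^\perp$. Hence $A(x)$ vanishes on $T^\perp$, and its range is $T$.
\end{proofof}

\begin{proofof}{Theorem~\ref{size} {\rm(II)}}
Let $\rho$ be the probability density on $\R^d$ proportional to $(1+|\xi|^2)^{-(d+n)/2}$. We first compute its integrals over normal spaces.

\begin{lemma}\label{student}
Let $T\subset\R^d$ be an $n$-dimensional subspace, $p\in T$, $a\in T^\perp$, $t\in\R$ and $\alpha=\sqrt{1+|p|^2}$. Then
$$|\Sp^n|\int_{T^\perp}(t-a\cdot y)_+^n\,\rho(p+y)\,dy=\alpha^{-2n}\Big(t+\sqrt{t^2+\alpha^2|a|^2}\Big)^n.$$
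\end{lemma}

Indeed, by scaling, $\int_{T^\perp}\rho(p+y)\,dy$ is a multiple of $\alpha^{-2n}$. The factor is $2^n/|\Sp^n|$, because $\int_T(2/\alpha^2)^ndp=|\Sp^n|$ by stereographic projection. After normalization, each coordinate of $y/\alpha$ has a probability density $f(s)$ proportional to $(1+s^2)^{-n-1/2}$. By homogeneity it remains to show that
$$2^n\int_\R(t-s)_+^nf(s)\,ds=J(t):=\big(t+\sqrt{1+t^2}\big)^n.$$
We have $(1+t^2)J''+tJ'=n^2J$. Differentiating $n$ times gives $(1+t^2)J^{(n+2)}+(2n+1)tJ^{(n+1)}=0$, so $J^{(n+1)}$ is a multiple of $f$. Thus $J$ differs from a multiple of the integral by a polynomial. This polynomial is zero, as both functions tend to $0$ at $-\infty$. Letting $t\to+\infty$ identifies the multiple and proves the lemma.

\medskip
Replacing $F$ by $cF$ and letting $c\uparrow1$ at the end, we may assume that the measure
$$\bar\mu=|\Sp^n|^{-1}F^n({\det}_TA)^{-1}\,\Hn|_S$$
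has mass less than $1$. Choose a ball $B_\ell$ on which $\rho$ has that mass. By (a), the gradient of a convex function $\Psi$ pushes $\rho|_{B_\ell}$ to $\bar\mu$. The function $\Phi(x)=\sup_{\xi\in B_\ell}(\xi\cdot x-\Psi(\xi))$ is convex and $\ell$-Lipschitz, and $\xi\in\partial\Phi(\nabla\Psi(\xi))$ for a.e.\ $\xi\in B_\ell$. Hence
\begin{equation}\label{push}
\bar\mu(E)\le\int_{\partial\Phi(E)}\rho\qquad\text{for every compact }E.
\end{equation}

\noindent\underline{The Jacobian inequality}:
The restriction of $\Phi$ to each $\Sigma$ is locally semiconvex in charts. Let $x$ be a point where it has a second order expansion, and let $p\in T$ be its gradient there. Then $\partial\Phi(x)\subset p+T^\perp$. For $\xi\in\partial\Phi(x)$ the function
$$\psi_\xi=\Phi-\Phi(x)-\xi\cdot(\,\cdot-x)$$
is nonnegative on $\R^d$, and its restriction to $\Sigma$ has a Hessian $Q_\xi\ge0$ at $x$.

By (c), almost all of $S\cap\Sigma$ is covered by compact sets on each of which $\Phi|_\Sigma$ agrees to second order with a $C^2$ function $\phi$. The map $(x,y)\mapsto\nabla^\Sigma\phi(x)+y$ is $C^1$ on the normal bundle of $\Sigma$. Its differential is block triangular, so over such a compact set its Jacobian with respect to $d\Hn\,dy$ is $\det Q_{p+y}$ whenever $p+y\in\partial\Phi(x)$. The area formula and \eqref{push}, applied to all compact subsets, give for a.e.\ $x\in S$
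\begin{equation}\label{jac}
F^n\le|\Sp^n|\int_{\{y\in T^\perp:\ p+y\in\partial\Phi(x)\}}{\det}_TA\ \det Q_{p+y}\ \rho(p+y)\,dy.
\end{equation}

\noindent\underline{The trace inequality}:
The measures $\D(\Phi*\varphi_\varepsilon)\mu$ have total mass $0$ and are bounded below by $-\ell|\beta|\mu$. A sequence of them therefore converges weakly to a measure $\nu$ with the same two properties. The singular part of $\nu$ is nonnegative, so $g=d\nu/d\mu$ satisfies $\int g\,d\mu\le0$. We claim that at each typical $x$ with a second order expansion,
\begin{equation}\label{trace}
\tr\big(A(x)Q_\xi\big)\le g(x)-\beta(x)\cdot\xi\qquad\text{for all }\xi\in\partial\Phi(x).
\end{equation}

Let $\Theta$ be smooth, bounded, nondecreasing and concave on $[0,\infty)$, with $\Theta(s)=s$ for $s\le1+\|Q_\xi\|$. Let $\chi\in C_c^\infty(B_1)$ be nonnegative with $\int_T\chi=1$, and put $\chi_r=\chi((\cdot-x)/r)$. For smooth $f\ge0$, concavity gives $r^2\D\,\Theta(f/r^2)\le\Theta'(f/r^2)\D f$. Take $f=\psi_\xi*\varphi_\varepsilon$, integrate against $\chi_r\mu$, and let $\varepsilon\to0$. Since $f\to\psi_\xi$ uniformly,
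$$\int\Theta(\psi_\xi/r^2)\,r^2\D\chi_r\,d\mu\le\int\chi_r\,\Theta'(\psi_\xi/r^2)\,(d\nu-\beta\cdot\xi\,d\mu).$$
As $\Theta$ and $\Theta'$ are bounded, \eqref{blow} lets us replace each measure by a constant multiple of $\Hn|_\Sigma$, with error $o(r^n)$. At the points $x+rz$ of $\Sigma\cap B_r(x)$ we have $\psi_\xi/r^2=\frac12Q_\xi(z,z)+o(1)$, where $Q_\xi$ is extended by zero to $T^\perp$. Dividing by $\theta(x)r^n$ and letting $r\to0$ gives
$$\int_T\tfrac12Q_\xi(z,z)\tr\big(A(x)D^2\chi(z)\big)\,dz\le g(x)-\beta(x)\cdot\xi.$$
Since $A(x)$ is tangential, two integrations by parts yield \eqref{trace}.

\medskip
\noindent\underline{Conclusion}:
We have $\det_TA\,\det Q_\xi\le(\tr(AQ_\xi)/n)^n$. Put $t=g-\beta\cdot p$ and let $\beta^\perp$ be the normal part of $\beta$. By \eqref{jac}, \eqref{trace} and Lemma~\ref{student},
$$nF\alpha^2\le t+\sqrt{t^2+\alpha^2|\beta^\perp|^2}.$$
The function $s\mapsto s-\alpha^2|\beta^\perp|^2/s$ is increasing for $s>0$ and equals $2t$ at the right-hand side. Hence $2t\ge nF\alpha^2-|\beta^\perp|^2/(nF)$, and so
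$$2g\ge nF+nF|p|^2+2\beta\cdot p-\frac{|\beta^\perp|^2}{nF}\ge nF-\frac{|\beta|^2}{nF}.$$
Integrate, and use $\int g\,d\mu\le0$.
\end{proofof}

\section{Sequences of submanifolds}\label{seq}

We now prove Theorem~\ref{main}~(III). Write $u=u_1$, let $\mu_M$ be the probability measure with density $u^2$ on $M$, and put
$$\Delta_uf=\Delta f+2\nabla\log u\cdot\nabla f,\qquad b=\Delta_uX=h+2\nabla\log u.$$
Since $h$ is normal, $\int|b|^2d\mu_M=4(\lambda_1+\delta_1)$. For Lipschitz $f$ and smooth $f_1$, which need not vanish on $\partial M$, we have
\begin{gather}
\int\nabla f\cdot\nabla f_1\,d\mu_M=-\int f\,\Delta_uf_1\,d\mu_M,\label{ibp}\\
(H-\lambda_1)[fu]=\int|\nabla f|^2d\mu_M,\qquad L[fu]=\int\big|\nabla f+\tfrac12fb\big|^2d\mu_M.\label{gs}
\end{gather}
For an open set $U\subset M$, let $N(\Lambda,U)$ be the number of $i$ with $\lambda_i(U)<\lambda_1+\Lambda$. By the min--max principle, $N$ is monotone in $U$ and superadditive over disjoint sets. The symbol $\|\cdot\|$ denotes the operator norm, and $\#$ denotes push-forward.

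We need a rough lower bound for $N$, a sharp one on nearly flat pieces, and a reduction of the codimension.

\begin{lemma}\label{crude}
Let $f\ne0$ be smooth and supported in $U$, with $\int(|\nabla f|^2+f^2|b|^2)\,d\mu_M\le E\int f^2d\mu_M$. Then $N(\Lambda,U)\ge\frac14\big(\frac\Lambda{8E}\big)^{n/2}$ for $\Lambda\ge4E$.
\end{lemma}

\begin{proof}
By \eqref{gs}, the normalization $\psi$ of $fu$ has $H[\psi]\le\lambda_1+E$ and $L[\psi]\le2E$. Use Lemma~\ref{mono} with $z=\lambda_1+\Lambda$ and $t=\Lambda/(8E)$. Its left side is at least $t^{n/2}\Lambda^2/4$. Its right side is at most $\Lambda^2N(\Lambda,U)$, since $\lambda_i(U)\ge\lambda_1$.
\end{proof}

\begin{lemma}\label{flat}
For $0<\eta<1$ there is $\varepsilon_*=\varepsilon_*(n,\eta)>0$ with the following property. Let $Z:M\to\R^n$ and $\zeta:M\to[0,1]$ be smooth, let $r>0$, and put $\cC=(-1,1)^n$, $W=Z^{-1}(r\cC)$ and $a=\int_W\zeta^2d\mu_M$. Suppose that $\int_{Z^{-1}(r\cC/2)}\zeta^2d\mu_M\ge4^{-n}a>0$ and
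$$\int_W\Big(\zeta^2\|dZ\,dZ^*-I\|+r\zeta^2|\Delta_uZ|+r^2|\nabla\zeta|^2\Big)d\mu_M\le\varepsilon_*a.$$
If $U\supset W\cap\operatorname{supp}\zeta$ and $\Lambda r^2\ge1/\varepsilon_*$, then
$$N(\Lambda,U)\ge(1-\eta)\,w_n(2r)^n\Lambda^{n/2}.$$
\end{lemma}

It is essential that $\Lambda$ has no upper bound here. This comes from Allard's strong constancy lemma \cite{A} (see also \cite{DDG}), whose argument we include.

\medskip
\begin{proof}
Rescaling the metric, $Z$ and $u$, we may take $r=a=1$. Suppose there is a counterexample for each $\varepsilon_*=1/j$, with $\Lambda=\Lambda_j\ge j$. On $\cC$ consider the measures
$$m_j=Z_\#(\zeta^2\mu_M),\quad\mathbf A_j=Z_\#(\zeta^2dZ\,dZ^*\mu_M),\quad V_j=Z_\#(|\nabla\zeta|^2\mu_M).$$
By \eqref{ibp}, $\dv\mathbf A_j=Z_\#\big((\zeta^2\Delta_uZ+2\zeta\nabla\zeta\cdot\nabla Z)\mu_M\big)$. The hypothesis and the Cauchy--Schwarz inequality show that $\mathbf A_j-Im_j$, $V_j$ and $\dv\mathbf A_j$ tend to $0$ in total variation. A subsequence of $m_j$ thus converges weakly in $\cC$ to a measure with zero gradient, that is, to $c\,dx$. Here $c>0$, because $m_j(\cC/2)\ge4^{-n}$.

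We claim that $\phi m_j\to c\phi\,dx$ in total variation for every nonnegative $\phi\in C_c^\infty(\cC)$. We have $\nabla(\phi m_j)=\mathbf b_j+\dv\mathbf E_j$, where $\mathbf b_j=\dv(\phi\mathbf A_j)$ is bounded and $\mathbf E_j=\phi(Im_j-\mathbf A_j)$ tends to $0$ in total variation. Mollify these three measures at a scale tending to $0$. By lower semicontinuity, the scale can be chosen so that the distance from $\phi m_j$ to $c\phi\,dx$ decreases by at most $1/j$. We may therefore treat them as smooth functions. With $\Gamma$ the fundamental solution of the Laplacian,
$$\phi m_j=\nabla\Gamma*\mathbf b_j+\nabla\Gamma*\dv\mathbf E_j.$$
The second term tends to $0$ in distributions. It also tends to $0$ in measure, by the weak $(1,1)$ inequality of Calder\'on and Zygmund. The first term is relatively compact in $L^1_{loc}$ because $\nabla\Gamma\in L^1_{loc}$, so it converges there to $c\phi$. Hence $\phi m_j\to c\phi$ in measure. These functions are nonnegative and their integrals converge to $\int c\phi$, so Scheff\'e's lemma proves the claim.

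Choose $\kappa\in(0,1)$ with $\kappa^{2n}>1-\eta$. Let $f_1,\dots,f_p$ be the normalized products of sines that are Dirichlet eigenfunctions of $\kappa\cC$ with eigenvalue at most $\kappa^2\Lambda_j$. Extend them and their gradients by zero. Then $p\sim\kappa^{2n}w_n2^n\Lambda_j^{n/2}$, and pointwise
\begin{equation}\label{sines}
\sum_{i=1}^p\big(f_i^2+\Lambda_j^{-1}|\nabla f_i|^2\big)\le Cp.
\end{equation}
For $f$ in their span and $\tilde f=\zeta\cdot(f\circ Z)$, the quantity $\int(\tilde f^2-\Lambda_j^{-1}|\nabla\tilde f|^2)\,d\mu_M$ is at least
$$\mathcal Q_j(f)=\int f^2dm_j-\frac1{\kappa\Lambda_j}\int\nabla f\cdot d\mathbf A_j\,\nabla f-\frac1{(1-\kappa)\Lambda_j}\int f^2dV_j.$$
If $(m_j,\mathbf A_j,V_j)$ is replaced by $(c\,dx,cI\,dx,0)$, this form becomes at least $c(1-\kappa)\int f^2dx$. By the claim and \eqref{sines}, the replacement changes its matrix in the basis $(f_i)$ by $o(p)$ in trace norm. So $\mathcal Q_j$ is positive definite on a subspace of dimension $p-o(p)$. By \eqref{gs}, the test functions $\tilde fu$ give $N(\Lambda_j,U)\ge p-o(p)$, a contradiction.
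\end{proof}

For a smooth map $Y:M\to\R^d$, put $e=\|dY^*dY-I\|$ and $\varsigma=\max(1,s^{-1/2})$, where $s$ is the least eigenvalue of $dY^*dY$.

\begin{lemma}\label{proj}
For $0<\tau<1$ there are $d>n$ and $R>0$, depending only on $n$ and $\tau$, with the following property. If $\int|b|^2d\mu_M=n^2$, there is a smooth map $Y:M\to\R^d$ with $|Y|=R$ and
$$\int\Big(e^2+(\varsigma-1)^2+\big(\varsigma|\Delta_uY|^2-|b|^2\big)_+\Big)d\mu_M\le\tau^2.$$
\end{lemma}

\begin{proof}
We use random Fourier features, as in \cite{RR}. Let $g_1,\dots,g_K$ be independent standard Gaussian vectors in $\R^m$, and let
$$Y=RK^{-1/2}\big(\exp(i\,g_l\cdot X/R)\big)_{l\le K}\in\mathbb C^K=\R^{2K}.$$
At a fixed point of $M$, with tangential projection $P$,
$$dY^*dY=\frac1K\sum_lPg_l\otimes Pg_l=:G,\qquad|\Delta_uY|^2=|b|^2\chi_1+R^{-2}\chi_2,$$
where $\chi_1$ is a mean of $K$ squares of independent standard normal variables and $\chi_2=\frac1K\sum_l|Pg_l|^4$. The law of each of $G$, $\chi_1$, $\chi_2$ depends only on $n$ and $K$. As $K\to\infty$ they converge in $L^2$ to $I$, $1$ and $n(n+2)$. The mean of the inverse Wishart matrix is $\E G^{-1}=\frac K{K-n-1}I$, so
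$$\E(\varsigma-1)^2\le\E\tr(G+G^{-1}-2I)\longrightarrow0.$$
By the Cauchy--Schwarz inequality, the expectation of the integrand is at most $o(1)(1+|b|^2)+C(n)R^{-2}$, where $o(1)$ depends only on $n$ and $K$. Take $K$ and $R$ large and apply Fubini's theorem.
\end{proof}

\begin{proofof}{Theorem~\ref{main} {\rm(III)}}
By (II), the supremum of $(\lambda_{k+1}+\delta_1)/(\lambda_1+\delta_1)$ over all $(M,X,q)$ is finite for each $k$. So if (III) fails, there are $\gamma>\gamma_n$, integers $k_j\to\infty$ and examples $(M_j,X_j,q_j)$ with $\lambda_{k_j+1}+\delta_1>\gamma k_j^{2/n}(\lambda_1+\delta_1)$. Rescale them so that $\lambda_1+\delta_1=n^2/4$, and write $\mu_j$, $b_j$, $N_j$ for the associated objects. Then $\int|b_j|^2d\mu_j=n^2$ and $\Lambda_j:=\lambda_{k_j+1}-\lambda_1\to\infty$. Since $N_j(\Lambda_j,M_j)\le k_j$,
\begin{equation}\label{contra}
\limsup_j\frac{N_j(\Lambda_j,M_j)}{w_n\Lambda_j^{n/2}}\le v:=\Big(\frac{\gamma_n}\gamma\Big)^{n/2}|\Sp^n|<|\Sp^n|.
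\end{equation}
After passing to a subsequence, the laws of $|b_j|$ under $\mu_j$ converge weakly. Their limit has second moment at most $n^2$, and it is fixed from now on.

\medskip
\noindent\underline{The limit measure}:
Fix $\eta,\tau\in(0,\frac12)$. Let $Y_j:M_j\to\R^d$ and $e_j$ be given by Lemma~\ref{proj}, and put $A_j=dY_j\,dY_j^*$ and $\beta_j=\Delta_uY_j$. The variables $(Y_j,A_j,\beta_j,e_j,|b_j|)$ are bounded in $L^2(\mu_j)$. Along a further subsequence they converge in law to some $(\mathsf Y,\mathsf A,\mathsf B,\mathsf e,\mathsf b)$, and expectations of continuous functions of at most linear growth converge. We may also assume that $Y_{j\#}(|b_j|^2\mu_j)$ converges weakly to a measure $\nu_0$.

Let $\mu$ be the law of $\mathsf Y$. Let $A(x)$, $\beta(x)$, $e(x)$ be the conditional expectations of $\mathsf A$, $\mathsf B$, $\mathsf e$ given $\mathsf Y=x$. Identity \eqref{ibp}, with $f=\chi\circ Y_j$ and $f_1$ a component of $Y_j$, passes to the limit and gives \eqref{var}.

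For a nonnegative $d\times d$ matrix, let $s(\cdot)$ be the sum of its $d-n+1$ smallest eigenvalues. This function is continuous and concave. It is positive exactly when the rank is at least $n$, and $s(A_j)$ is the least eigenvalue of $dY_j^*dY_j$. Lemma~\ref{proj} and Fatou's lemma give $s(\mathsf A)>0$ almost surely, and
$$\E\big(s(\mathsf A)^{-1/2}|\mathsf B|^2-\mathsf b^2\big)_+\le\tau^2.$$
By Jensen's inequality, $s(A)^{1/2}\ge\E[s(\mathsf A)^{1/2}\mid\mathsf Y]>0$, so $A$ has rank at least $n$. With the conditional Cauchy--Schwarz inequality we obtain, for all Borel sets $E$,
\begin{equation}\label{lsc}
\int_E\frac{|\beta|^2}{s(A)^{1/2}}\,d\mu\le\E\big[\mathsf b^2\,1_E(\mathsf Y)\big]+\tau^2,\qquad\int e\,d\mu\le\tau.
\end{equation}

For open $U\subset\R^d$ put
$$\cN(U)=\liminf_j\frac{N_j(\Lambda_j,Y_j^{-1}(U))}{w_n\Lambda_j^{n/2}}.$$
This set function is monotone, superadditive over disjoint sets, and at most $v$. By Lemma~\ref{crude} there is $c_1=c_1(n)>0$ such that, for $\chi\in C_c^\infty(U)$ and $E>0$,
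\begin{equation}\label{crude2}
\int A\nabla\chi\cdot\nabla\chi\,d\mu+\int\chi^2d\nu_0<E\int\chi^2d\mu\quad\Longrightarrow\quad\cN(U)\ge c_1E^{-n/2}.
\end{equation}

\noindent\underline{Rectifiability}:
We check \eqref{dens}. In this step $C$ may depend on $d$. Let $\nu_1=(\tr A)\mu+\nu_0$, and partition $\R^d$ into a grid of cubes $Q$ of diameter $r/2$, where $r\le1$. Call $Q$ \emph{regular} if $\nu_1(3Q)<K\mu(Q)$, where $3Q$ is the open tripled cube. The other cubes have total $\mu$-measure at most $C/K$.

For a regular cube, \eqref{crude2} with a cutoff equal to $1$ on $Q$ gives $\cN(3Q)\ge r^n/(CK^{n/2})$. The tripled cubes fall into $3^d$ families of disjoint sets, so at most $CK^{n/2}r^{-n}$ cubes are regular. If $\mu(B_r(x))<cr^n$, the cube containing $x$ has measure less than $cr^n$. The set in \eqref{dens} thus has measure at most $C/K+CK^{n/2}c$. Letting $c\to0$ and then $K\to\infty$ proves \eqref{dens}. Theorem~\ref{size} now applies to $(\mu,A,\beta)$.

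\medskip
\noindent\underline{The local count}:
Put $e_0=\min(\eta,\varepsilon_*(n,\eta)/5)$ and $S_0=\{x\in S:e(x)\le e_0\}$. Let $\sigma=1-\eta$ on $S_0$ and $\sigma=c_2$ on $S\setminus S_0$, where $c_2=c_2(n)>0$ is specified below. We claim that
\begin{equation}\label{count}
\int_S\sigma\,({\det}_TA)^{-1/2}\,d\Hn\le v.
\end{equation}

Let $x$ be typical, also for the measures $\nu_0$, $e\mu$ and $\E[\,|\mathsf B|\mid\mathsf Y]\,\mu$. Let $\Pi:\R^d\to T\cong\R^n$ and $\Pi^\perp$ be the orthogonal projections onto $T$ and $T^\perp$. Put $\pi=(A(x)|_T)^{-1/2}\Pi$, so that $\pi A(x)\pi^*=I$. Take a cube $Q=z_0+\ell\cC$ whose closure lies in the open ellipsoid $\pi(B_1)$. For small $\varrho>0$, the box
$$U=\{z:\pi z\in Q,\ |\Pi^\perp z|<\varrho\}$$
lies in $B_1$. Let $\zeta_0(z)\in[0,1]$ be a smooth function of $\Pi^\perp z$, equal to $1$ near $T$ and supported in $\{|\Pi^\perp z|<\varrho\}$.

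Fix a nonzero $\phi\in C_c^\infty(\cC)$, and define $\chi(x+rz)=\zeta_0(z)\,\phi((\pi z-z_0)/\ell)$. By \eqref{blow}, as $r\to0$,
$$(r\ell)^2\,\frac{\int A\nabla\chi\cdot\nabla\chi\,d\mu+\int\chi^2d\nu_0}{\int\chi^2d\mu}\longrightarrow\frac{\int|\nabla\phi|^2}{\int\phi^2}.$$
So \eqref{crude2} gives $\cN(x+rU)\ge c_2r^n|Q|$ for small $r$, with $c_2$ depending only on $n$.

If $x\in S_0$, we apply Lemma~\ref{flat} on $M_j$ at scale $r\ell$, with
$$Z=\pi(Y_j-x)-rz_0,\qquad\zeta=\zeta_0\big((Y_j-x)/r\big).$$
To check its hypotheses, let first $j\to\infty$ and then $r\to0$. Upper and lower limits in $j$ are bounded by integrals over the closed and the open box, which differ by $o(r^n)$ by \eqref{blow}. Then $a/r^n$ tends to a positive number, and the fraction of $a$ over the middle cube tends to $2^{-n}$. The term containing $\Delta_uZ=\pi\beta_j$ is $O(r^{n+1})$. The term containing $\nabla\zeta$ is $o(r^n)$, because $\nabla\zeta_0$ vanishes near $T$.

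For the remaining term, note that $\Pi\,dY_j$ maps one $n$-dimensional space to another. Hence $\Pi A_j\Pi^*$ has the same eigenvalues as $dY_j^*dY_j-dY_j^*\Pi^\perp dY_j$, and
$$\|\Pi A_j\Pi^*-I\|\le e_j+\tr(\Pi^\perp A_j).$$
Average over $W$ with respect to $\zeta^2\mu_j$. The average of the right side tends to $e(x)+\tr(\Pi^\perp A(x))=e(x)$, and that of $\Pi A_j\Pi^*$ tends to $A(x)|_T$. Therefore
\begin{equation}\label{close}
\|A(x)|_T-I\|\le e(x)\le\eta,
\end{equation}
and the average of $\|dZ\,dZ^*-I\|=\|\pi A_j\pi^*-I\|$ is in the limit at most $2e_0/(1-e_0)<\varepsilon_*$. Lemma~\ref{flat} thus gives $\cN(x+rU)\ge(1-\eta)r^n|Q|$ for small $r$.

The ellipsoid $\pi(B_1)$ has volume $\omega_n(\det_TA(x))^{-1/2}$. Filling it with disjoint cubes, we obtain for a.e.\ $x$
$$\liminf_{r\to0}\frac{\cN(B_r(x))}{\mu(\overline{B_r}(x))}\ge G(x):=\frac{\sigma(x)}{\theta(x)\,(\det_TA(x))^{1/2}}.$$
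Let $K_1,\dots,K_p$ be disjoint compact sets of such points, with $G>t_i\ge0$ on $K_i$. By the Vitali--Besicovitch theorem \cite[Theorem~2.8]{Ma}, $\mu$-almost all of $K_i$ is covered by disjoint closed balls $\overline B$ with $\cN(B)\ge t_i\mu(\overline B)$. These can be taken inside disjoint neighbourhoods of the $K_i$. Superadditivity gives $\sum_it_i\mu(K_i)\le v$. Hence $\int G\,d\mu\le v$, which is \eqref{count}.

\medskip
\noindent\underline{Conclusion}:
Put $F=(\sigma|\Sp^n|/v)^{1/n}s(A)^{1/2}$. Since $A$ has rank $n$, we have $s(A)^n\le\det_TA$. By \eqref{count}, $F$ is therefore admissible in Theorem~\ref{size}~(II), and
$$n^2\Big(\frac{|\Sp^n|}v\Big)^{2/n}\int\sigma^{1/n}s(A)^{1/2}d\mu\le\int\sigma^{-1/n}\frac{|\beta|^2}{s(A)^{1/2}}\,d\mu.$$
By \eqref{lsc}, $\mu(S\setminus S_0)\le\tau/e_0$. Using \eqref{close} on the left and \eqref{lsc} on the right, we get
\begin{multline*}
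n^2\Big(\frac{|\Sp^n|}v\Big)^{2/n}(1-\eta)^{\frac1n+\frac12}\Big(1-\frac\tau{e_0}\Big)\\
\le(1-\eta)^{-1/n}(n^2+\tau^2)+c_2^{-1/n}\Big(\E\big[\mathsf b^2\,1_{S\setminus S_0}(\mathsf Y)\big]+\tau^2\Big).
\end{multline*}
The numbers $v$, $e_0$, $c_2$ and the law of $\mathsf b$ do not depend on $\tau$. Since $\mathsf b^2$ is integrable, the last expectation tends to $0$ with $\tau$. Letting $\tau\to0$ and then $\eta\to0$ gives $v\ge|\Sp^n|$, which contradicts \eqref{contra}.
\end{proofof}

\section{Submanifolds of spheres and projective spaces}

Let $\overline M$ be the unit sphere $\Sp^m$, or the projective space $\mathbb FP^m$ over the real, complex or quaternionic numbers. The sectional curvature of $\mathbb FP^m$ is normalized to be $1$ in the real case and to have maximum $4$ otherwise. Put $c(n)=n^2$ for the sphere and $c(n)=2n(n+\dim_\R\mathbb F)$ for $\mathbb FP^m$.

\begin{theorem}\label{sym}
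Let $X:M^n\to\overline M$ be an isometric immersion with mean curvature vector $h$, and let $q$ be bounded. Then {\rm(I)}, {\rm(II)} and {\rm(III)} of Theorem~\ref{main} hold, with the same $\varepsilon_k$, when $\delta_i$ is replaced by
$$\bar\delta_i=\frac14\int_M\big(|h|^2+c(n)-4q\big)u_i^2.$$
\end{theorem}

\begin{corollary}\label{minimal}
Let $M$ range over all closed $n$-dimensional minimal submanifolds of unit spheres of any dimension. Then the eigenvalues of the Laplacian satisfy
$$\lim_{k\to\infty}\ \sup_M\frac{\lambda_k(M)}{\lambda_k(\Sp^n)}=1.$$
\end{corollary}

\begin{proofof}{Theorem~\ref{sym} and Corollary~\ref{minimal}}
Compose $X$ with the first standard embedding of $\overline M$ in a Euclidean space. By \cite[Section~3]{EHI}, the mean curvature $h'$ of the composition satisfies $|h'|^2\le|h|^2+c(n)$. Apply Theorem~\ref{main} to it. Its inequalities remain true when the $\delta_i$ are increased. This is clear for (I), while (II) and (III) have the form $\lambda_{k+1}-\lambda_1\le C(\lambda_1+\delta_1)$ with $C\ge0$.

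In the corollary, $\lambda_1=0$ and $\bar\delta_1=n^2/4$. So (III) gives $\lambda_k(M)\le(1+o(1))(n!\,k/2)^{2/n}$ uniformly in $M$, and this bound is asymptotic to $\lambda_k(\Sp^n)$. The totally geodesic $\Sp^n$ gives the reverse inequality.
\end{proofof}

\end{document}
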